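\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[all]{xy}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Qp}{\mathbf Q_p}
\newcommand{\Zp}{\mathbf Z_p}
\newcommand{\Ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\bD}{\mathbf D}
\newcommand{\bB}{\mathbf B}
\newcommand{\bL}{\mathbf L}
\newcommand{\CR}{\mathcal R}
\newcommand{\CL}{\mathscr L}
\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}
\newcommand{\Drig}{\mathbf D^{\dagger}_{\mathrm{rig}}}
\newcommand{\Dd}{\mathbf D_{\mathrm{dR}}}
\newcommand{\Dc}{\mathbf D_{\mathrm{cris}}}
\newcommand{\Dpst}{\mathbf D_{\mathrm{pst}}}
\newcommand{\Bd}{\mathbf B_{\mathrm{dR}}}
\newcommand{\Bp}{\mathbf B_{\mathrm{dR}}^{+}}
\newcommand{\Be}{\mathbf B_e}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\inv}{\mathrm{inv}}
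\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\sel}{\mathrm{sel}}
\newcommand{\spl}{\mathrm{spl}}
\newcommand{\norm}{\mathrm{norm}}
\newcommand{\Hodge}{\mathrm{Hodge}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\newtheorem*{definition}{Definition}
\newtheorem{mytheorem}[subsubsection]{Theorem}
\newtheorem{myproposition}[subsubsection]{Proposition}
\newtheorem{mylemma}[subsubsection]{Lemma}
\newtheorem{mycorollary}[subsubsection]{Corollary}
\newtheorem*{theoremI}{Theorem I}
\newtheorem*{theoremII}{Theorem II}
\newtheorem*{theoremIII}{Theorem III}

\begin{document}
\title[$p$-adic heights and splittings of the Hodge filtration]{$p$-adic heights, universal norms and splittings of the Hodge filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the $p$-adic height pairings defined by Selmer complexes, by universal norms and by splittings of the Hodge filtration, over any number field and along any $\Zp$-extension. For local conditions given by $(\Ph,\Gamma)$-modules we compute the Selmer complex height over an affinoid algebra with no hypothesis, and we relate it to Nekov\'a\v r's height in the presence of arbitrary exceptional zeros. We then dispense with $(\Ph,\Gamma)$-submodules. For a de Rham representation satisfying the Frobenius condition under which Nekov\'a\v r's height is defined, and a $\Zp$-extension ramified above $p$, the splittings of the Hodge filtration correspond bijectively to the first order deformations of the Bloch--Kato local condition, and under this bijection the three heights coincide.
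\end{abstract}

\subjclass[2020]{11R23, 11F80, 11S25, 11G40}
\maketitle
\tableofcontents

\section*{Introduction}

\subsection{Three $p$-adic height pairings}
\subsubsection{}
Fix a prime $p$, a number field $F$, and a finite set $S$ of finite places of $F$ that includes the set $S_p$ of places above $p$. Put $\Sigma_p=S\setminus S_p$, and let $G_{F,S}$ be the Galois group of $F$ with ramification restricted to $S$ and infinity. Let $V$ be a representation of $G_{F,S}$ on a finite projective module over a $\Qp$-affinoid algebra $A$. The letter $E$ always stands for a finite extension of $\Qp$. A $p$-adic height depends on a continuous homomorphism $\lambda:G_{F,S}\to A$, through the local maps
\[
\ell_v\,:\,H^1(F_v,A(1))\to A,\qquad \ell_v(u)=\inv_v(\lambda\cup u).
\]
The cyclotomic height corresponds to $\lambda=\log\chi$, with $\chi$ the cyclotomic character.

\subsubsection{}
There are three standard constructions. The pairing $h^{\norm}$ of Schneider and Perrin-Riou \cite{Sch}, \cite{PR92} uses universal norms in the $\Zp$-extension cut out by $\lambda$. The pairing $h^{\sel}$ of Nekov\'a\v r \cite{Ne06} is the Bockstein map of a Selmer complex followed by global duality. The pairing
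\[
h^{\Hodge}_{w}\,:\,H^1_f(V)\times H^1_f(V^*(1))\to E
\]
of Zarhin and Nekov\'a\v r \cite{Za}, \cite{Ne93} is defined on Bloch--Kato Selmer groups when $A=E$ and

\smallskip
{\bf S)} for all $v\in S_p$, the restriction $V_v$ of $V$ to $G_{F_v}$ is de Rham, and $\Dc(V_v)^{\Ph=1}=\Dc(V_v^*(1))^{\Ph=1}=0$.
\smallskip

\noindent
It depends on a family $w=(w_v)_{v\in S_p}$ of \emph{splittings}, by which we mean $E$-linear sections of $\Dd(V_v)\to\Dd(V_v)/\Fil^0$.

\subsubsection{}
For ordinary representations the three pairings are compared in \cite{Ne93} and \cite[Chapter~11]{Ne06}. Benois \cite{Be14} constructed $h^{\sel}_{\bD}$ on the cohomology $H^1(V,\bD)$ of the Selmer complex attached to a family $\bD$ of $(\Ph,\Gamma)$-submodules $\bD_v\subset\Drig(V_v)$. His comparison theorems concern $A=E$ and $\lambda=\log\chi$, and involve the conditions

\smallskip
{\bf N1)} $H^0(F_v,V)=H^0(F_v,V^*(1))=0$ for $v\in S_p$;

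{\bf N2)} $H^0(\Drig(V_v)/\bD_v)=H^0(\bD_v^*(\chi))=0$ for $v\in S_p$.
\smallskip

\noindent
Under {\bf N1-2)} he proves $h^{\sel}_{\bD}=h^{\norm}_{\bD}$ \cite[Theorem~II]{Be14}. He identifies these pairings with $h^{\Hodge}_w$ \cite[Theorem~III]{Be14} when {\bf S)} and {\bf N2)} hold, each $\bD_v$ is a \emph{splitting submodule}, that is,
\begin{equation}\label{eq:splitting}
\Dd(V_v)=\Dd(\bD_v)\oplus\Fil^0\Dd(V_v),
\end{equation}
and $w$ is given by \eqref{eq:splitting}. Condition {\bf N2)} excludes exceptional zeros. These are treated in \cite[Theorem~IV]{Be14} for $F=\Q$, under conditions {\bf F1-2)} which imply {\bf S)}, restrict the eigenvalues of $\Ph$ further, and require an $\mathscr L$-invariant to be non-zero.

Our purpose is to remove these restrictions, including the need for a splitting submodule.

\subsection{Local conditions given by $(\Ph,\Gamma)$-modules}
\subsubsection{}
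A class in $H^1(V^*(1),\bD^\perp)$ determines extensions of the modules $\bD_v$ by $\Drig(A(1))$, and also splittings of these extensions. Comparing them with a global lift defines a pairing $h^{\spl}_{\bD}$, which is a sum of local terms at the places above $p$. The next statement combines Theorems~\ref{thm:spl} and~\ref{thm:norm}.

\begin{theoremI}
Let $A$, $V$, $\lambda$ and $\bD$ be arbitrary.

i) $h^{\sel}_{\bD}=h^{\spl}_{\bD}$ on $H^1(V,\bD)\times H^1(V^*(1),\bD^\perp)$.

ii) Suppose that $\lambda$ cuts out a $\Zp$-extension. If the components above $p$ of $x^{\sel}\in H^1(V,\bD)$ are universal norms, then $h^{\norm}_{\bD}(x^{\sel},y^{\sel})$ is defined for all $y^{\sel}$ and equals $h^{\sel}_{\bD}(x^{\sel},y^{\sel})$.
\end{theoremI}

If $A=E$ and {\bf N2)} holds, every class satisfies the condition in ii).

\subsubsection{}
Assume {\bf S)}, and let the $\bD_v$ be splitting submodules. Put
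\[
T_v=H^0(\Drig(V_v)/\bD_v),\qquad T_v'=H^0(\bD_v^*(\chi)),
\]
and let $\partial:T_v\to H^1(\bD_v)$ be the connecting map. Elements of $T_v$ and $T_v'$ are morphisms from $\bD_v^\perp$ and $\bD_v$, respectively, to $\Drig(E(1))$. For $x\in H^1_f(V)$, the localization $x_v$ has a unique lift $x_v^e\in H^1(\bD_v)$ in the image of the exponential map, and similarly for $y\in H^1_f(V^*(1))$. The following is proved in Theorems~\ref{thm:gram} and~\ref{thm:schur}.

\begin{theoremII}
Let $F$ and $\lambda$ be arbitrary, and let $w$ be given by \eqref{eq:splitting}.

i) There are canonical decompositions
\[
H^1(V,\bD)=H^1_f(V)\oplus\bigoplus_{v\in S_p}T_v,\qquad
H^1(V^*(1),\bD^\perp)=H^1_f(V^*(1))\oplus\bigoplus_{v\in S_p}T'_v,
\]
in which
\[
h^{\sel}_{\bD}\bigl((x,\tau),(y,\tau')\bigr)=h^{\Hodge}_w(x,y)+
\sum_{v\in S_p}\ell_v\bigl(\tau_v(y_v^e)-\tau_v'(x_v^e)-\tau'_v(\partial\tau_v)\bigr).
\]

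ii) Suppose that $\lambda$ cuts out a $\Zp$-extension and that the pairings $Q_v(\tau,\tau')=\ell_v(\tau'(\partial\tau))$ on $T_v\times T_v'$ are non-degenerate. Then $h^{\norm}_{\bD}$ is defined on $H^1_f(V)\times H^1_f(V^*(1))$, and
\[
h^{\norm}_{\bD}(x,y)=h^{\Hodge}_w(x,y)-\sum_{v\in S_p}\ell_v\bigl(\tau_{x,v}(y_v^e)\bigr),
\]
where $\tau_{x,v}\in T_v$ is determined by $Q_v(\tau_{x,v},\tau')=\ell_v(\tau'(x_v^e))$ for all $\tau'\in T'_v$.
\end{theoremII}

Part i) needs neither the non-vanishing of an $\mathscr L$-invariant nor any semisimplicity of $\Ph$. The correction term in ii) is absent from \cite[Theorem~IV~i)]{Be14}. It cannot be omitted: see~\ref{sss:tate}.

\subsection{Arbitrary splittings}
\subsubsection{}
Splitting submodules need not exist. There is none if the Weil--Deligne representation of $V_v$ is irreducible and $0\neq\Fil^0\Dd(V_v)\neq\Dd(V_v)$, as for the central twist of a newform that is supercuspidal at $p$. When they exist, they typically give only finitely many splittings. Our main result does without them.

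Let $\wt V$ be the twist of $V$ by the character $1-\ep\lambda$ with values in $E[\ep]/(\ep^2)$. A \emph{deformation} of $H^1_f(F_v,V)$ is a free $E[\ep]/(\ep^2)$-submodule of $H^1(F_v,\wt V)$ with reduction $H^1_f(F_v,V)$. A family $\CL$ of deformations defines a Bockstein height $h^{\sel}_{\CL}$. If $\lambda$ cuts out a $\Zp$-extension, a \emph{Bloch--Kato submodule} is an Iwasawa submodule $\bL_v\subset H^1_{\Iw}(F_v,V)$ whose coinvariants map isomorphically to $H^1_f(F_v,V)$. A family $\bL$ of these defines a height $h^{\norm}_{\bL}$ by means of bounded norm compatible sequences. The following is proved in Theorems~\ref{thm:def} and~\ref{thm:main}.

\begin{theoremIII}
Assume that $V$ satisfies {\bf S)}.

i) For every $\lambda$, every family of splittings $w$ determines a canonical family of deformations $\CL_w$, and $h^{\sel}_{\CL_w}=h^{\Hodge}_w$.

ii) Suppose that $\lambda$ cuts out a $\Zp$-extension ramified at all $v\in S_p$. Then $w\mapsto\CL_w$ is bijective, and every $\CL_w$ is the image of a family $\bL$ of Bloch--Kato submodules. Conversely, every such family $\bL$ has image $\CL_w$ for a unique $w$, and
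\[
h^{\norm}_{\bL}=h^{\sel}_{\CL_w}=h^{\Hodge}_w .
\]
\end{theoremIII}

So every one of the heights $h^{\Hodge}_w$ comes from Iwasawa theory, and every Bloch--Kato submodule gives one of them. As a consequence, the criterion of Schneider and Perrin-Riou, which relates non-degeneracy of the height to the order of vanishing of a characteristic power series, holds for all these $V$, $\lambda$ and $w$ (Corollary~\ref{cor:order}). Neither {\bf S)} nor the ramification hypothesis can simply be dropped from ii): see~\ref{sss:sharp}.

\subsection{The organization of this paper}
Section~\ref{sec:prelim} lists the local results that we use. In Section~\ref{sec:selmer} we express $h^{\sel}$, for general local conditions, as a sum of local invariants. All three theorems rest on this formula. Theorems I, II and III are proved in Sections~\ref{sec:norms}, \ref{sec:extended} and~\ref{sec:deform}. The main new ingredient of the last section is a lift of the Bloch--Kato exponential from the tangent space to the whole of $\Dd(V_v)$.

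\subsection{Remarks}
1) The preprint \cite{Be14} was expanded into the memoir \cite{Be21}. To our knowledge the comparison theorems there keep the same framework: the cyclotomic character, a splitting submodule, and $F=\Q$ in the exceptional case. All quotations and numbers here, including the discussion in~\ref{sss:tate}, refer to the 2014 text.

2) The computation of Section~\ref{sec:selmer} is modelled on \cite[\S11.3]{Ne06}, and Theorem~II extends \cite[Theorem~11.4.6]{Ne06} beyond the ordinary case. For abelian varieties with semistable ordinary reduction, the difference between the universal norm height and the unit root height is known from \cite{MTT}, \cite{We} and \cite{IW}.

3) The closest antecedents of Theorem~III are the norm constructions of Perrin-Riou \cite{PR93} and Kobayashi \cite{Ko14} for abelian varieties at non-ordinary primes, and Perrin-Riou's theory of crystalline representations in the cyclotomic tower \cite{PR95}. We use no big exponential map. The idea of trivializing Iwasawa classes over period rings is familiar from Colmez's work \cite{Cz}. For recent work on the dependence of $h^{\Hodge}_w$ on $w$, see \cite{AKS}. We prove nothing about the non-degeneracy of the heights.

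\section{Local cohomology}\label{sec:prelim}

\subsection{The complex $K^\bullet(V)$}
\subsubsection{}\label{sss:K}
Let $K/\Qp$ be finite, let $\Gamma_K=\Gal(K(\mu_{p^\infty})/K)$, with torsion subgroup $\Delta$, and let $\CR=\CR_{K,A}$ be the Robba ring. By a \emph{submodule} of a $(\Ph,\Gamma_K)$-module we mean a $(\Ph,\Gamma_K)$-submodule that is a direct summand over $\CR$. The Fontaine--Herr complex $C^\bullet_{\Ph,\gamma}(\bD)$ is the total complex of $\Ph-1$ acting on $[\bD^\Delta\xrightarrow{\gamma_K-1}\bD^\Delta]$, where $\gamma_K$ generates $\Gamma_K/\Delta$. Its cohomology $H^i(\bD)$ is finite over $A$ and commutes with flat base change \cite[\S4.4]{KPX}. For $A=E$ it satisfies Tate duality and the Euler characteristic formula \cite{Li}.

For a representation $V$ of $G_K$ over $A$, the module $\Drig(V)$ lies in $V\otimes_A\bB$, where $\bB=\wt{\mathbf B}^\dagger_{\mathrm{rig},A}$. The functor $\Drig$ is an exact tensor functor, and $\Drig(A(1))=\CR(\chi)$. Let $K^\bullet(V)$ be the total complex of $\Ph-1$ acting on the continuous cochains $C^\bullet(G_K,V\otimes_A\bB)$. It is an exact functor of $V$, and
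\[
(x_{n-1},x_n)\cup(y_{m-1},y_m)=\bigl(x_n\cup y_{m-1}+(-1)^mx_{n-1}\cup\Ph(y_m),\ x_n\cup y_m\bigr)
\]
is an associative product satisfying the Leibniz rule. By \cite[\S2.4]{Be14}, the natural maps
\[
C^\bullet(G_K,V)\longrightarrow K^\bullet(V)\longleftarrow C^\bullet_{\Ph,\gamma}(\Drig(V))
\]
are quasi-isomorphisms. The first is $x\mapsto(0,x)$ and respects products. The second is induced by the inclusion in degree $0$ and by sending $m$ to the cocycle $g\mapsto\frac{g-1}{\gamma_K-1}m$ in degree $1$. Both are injective, and we treat them as inclusions. For a submodule $\bD\subset\Drig(V)$, the elements of $C^\bullet_{\Ph,\gamma}(\bD)$ thus become pairs of cochains with values in $\bD$.

If $K$ is a finite extension of $\Q_l$ with $l\neq p$, we put $K^\bullet(V)=C^\bullet(G_K,V)$.

\begin{mylemma}\label{lem:descent}
Let $K/\Qp$ be finite. If $f\in K^0(V)$ and $df\in C^1_{\Ph,\gamma}(\Drig(V))$, then $f\in\Drig(V)^\Delta$.
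\end{mylemma}
\begin{proof}
Injectivity on $H^1$ gives $f'\in\Drig(V)^\Delta$ with $df'=df$. Surjectivity on $H^0$ gives $f-f'\in\Drig(V)^\Delta$.
\end{proof}

\subsection{First order deformations}
\subsubsection{}
Let $\lambda:G_K\to A$ be a continuous homomorphism, and let $g\in G_K$ act on $\wt A=A[\ep]/(\ep^2)$ as multiplication by $1-\ep\lambda(g)$. Put $\wt V=V\otimes_A\wt A$ and $\wt\bD=\bD\otimes_{\CR}\Drig(\wt A)$. These are extensions of $V$ by $V$ and of $\bD$ by $\bD$. We have $K^\bullet(\wt V)=K^\bullet(V)\oplus\ep K^\bullet(V)$ as graded modules, with differential
\begin{equation}\label{eq:d}
\wt d(u+\ep u')=du+\ep(du'-\lambda\cup u).
\end{equation}
The same formula holds for continuous cochains of $G_{F,S}$. In particular, the connecting map $\beta:H^1(K,V)\to H^2(K,V)$ is $u\mapsto-\lambda\cup u$. Writing $\ell(u)=\inv_K(\lambda\cup u)$, we get
\begin{equation}\label{eq:kerl}
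\ker\ell=\mathrm{Im}\bigl(H^1(K,\wt A(1))\to H^1(K,A(1))\bigr).
\end{equation}
We also write $\beta:H^1(\bD)\to H^2(\bD)$ for the connecting map of $\wt\bD$. It is functorial in $\bD$.

\subsection{$p$-adic Hodge theory}
\subsubsection{}\label{sss:hodge}
Let $K/\Qp$ be finite and $A=E$. Put $\Be=\mathbf B_{\mathrm{cris}}^{\Ph=1}$ and $t_V=\Dd(V)/\Fil^0\Dd(V)$. Tensor products with period rings are over $\Qp$. We have $\Be+\Bp=\Bd$ and $\Be\cap\Bp=\Qp$. For $\omega\in\Dd(V)$, the Bloch--Kato exponential is given by
\begin{equation}\label{eq:exp}
\exp_V(\omega)=[d\eta],\qquad\text{where }\eta\in\Bp\otimes V\text{ and }\omega+\eta\in\Be\otimes V.
\end{equation}
We use the following results.

\smallskip
{\bf H1)} \cite[\S3]{BK}. If $V$ satisfies {\bf S)}, then $H^0(K,V)=H^2(K,V)=0$, the subspaces $H^1_e$, $H^1_f$, $H^1_g$ of $H^1(K,V)$ coincide, and $\exp_V$ induces an isomorphism $t_V\simeq H^1_f(K,V)$. We call its inverse $\log$. The spaces $H^1_f(K,V)$ and $H^1_f(K,V^*(1))$ are exact annihilators of each other.

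{\bf H2)} \cite[Lemma~3.8.1]{BK}, \cite[II, Proposition~1.2.3]{Ka}. If $V$ is de Rham, then $H^1(K,\Bp\otimes V)$ injects into $H^1(K,\Bd\otimes V)$, and cup product with $\log\chi$ is an isomorphism $\Fil^0\Dd(V)\simeq H^1(K,\Bp\otimes V)$.

{\bf H3)} \cite{Ber02}, \cite{Ber08}. Fontaine's functors extend to $(\Ph,\Gamma_K)$-modules, with $\Dc(\bD)=\bD[1/t]^{\Gamma_K}$. The functor $\Dpst$ identifies de Rham $(\Ph,\Gamma_K)$-modules with filtered $(\Ph,N,G_K)$-modules. Submodules and their quotients correspond to sub- and quotient $(\Ph,N,G_K)$-modules with the induced filtrations.

{\bf H4)} \cite[\S2]{Na}. The maps $\exp_V$ extend to maps $\exp_{\bD}:\Dd(\bD)\to H^1(\bD)$, functorial in $\bD$, whose image is killed by $H^1(\bD)\to H^1(\bD[1/t])$.

\begin{mylemma}\label{lem:dR}
Let $0\to\bD_1\to\bD\to\bD_2\to0$ be exact, with $\bD_1$ and $\bD_2$ de Rham. If $\Fil^0\Dd(\bD_1)=0$ and $\Fil^0\Dd(\bD_2)=\Dd(\bD_2)$, then $\bD$ is de Rham.
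\end{mylemma}
\begin{proof}
This is well known. The exact functor $W^+_{\mathrm{dR}}$ of \cite{Ber08b} takes $(\Ph,\Gamma_K)$-modules to $\Bp$-representations of $G_K$, and its invariants are $\Fil^0\Dd$. The representation $W^+_{\mathrm{dR}}(\bD_1)$ is a direct sum of modules $t^k\Bp$ with $k\geqslant1$, so its $H^1$ vanishes by {\bf H2)}. Hence $\Dd(\bD)\to\Dd(\bD_2)$ is surjective.
\end{proof}

\section{$p$-adic height pairings I: Selmer complexes}\label{sec:selmer}

\subsection{The pairing $h^{\sel}$}
\subsubsection{}
We return to a global representation $V$ over $A$ and write $K_v^\bullet(V)=K^\bullet(V_v)$. Restriction maps on cochains are omitted from the notation. The cohomology of $A(1)$ is obtained from that of $\Qp(1)$ by extension of scalars \cite[\S1]{Po}. Kummer theory and class field theory then give the following.

\smallskip
{\bf G1)} The map $H^1(G_{F,S},A(1))\to\bigoplus_{v\in\Sigma_p}H^1(F_v,A(1))\simeq A^{\Sigma_p}$ is surjective.

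{\bf G2)} The group $H^2(G_{F,S},A(1))$ injects into $\bigoplus_{v\in S}H^2(F_v,A(1))$, and $\sum_v\inv_v$ vanishes on it. Moreover $H^3(G_{F,S},A(1))=0$.
\smallskip

For $v\in\Sigma_p$, the homomorphism $\lambda$ is trivial on the inertia group $I_v$, and $H^i(G_{F_v}/I_v,A(1))=0$ for all $i$.

\subsubsection{}\label{sss:conditions}
A \emph{system of local conditions} consists of subcomplexes
\[
U_v\subset K_v^\bullet(V),\qquad U_v^\perp\subset K^\bullet_v(V^*(1)),\qquad\wt U_v\subset K^\bullet_v(\wt V)\qquad(v\in S)
\]
with the following properties.

\smallskip
{\bf L1)} The extension $\wt V$ induces an exact sequence $0\to U_v\xrightarrow{\ep}\wt U_v\to U_v\to0$.

{\bf L2)} The product in $K_v^\bullet(A(1))$ of an element of $U_v$ and an element of $U_v^\perp$ is a coboundary if it has degree $2$, and is zero if it has larger degree.

{\bf L3)} For $v\in\Sigma_p$, the three complexes are the unramified ones: the $I_v$-invariants in degree $0$, the cocycles vanishing on $I_v$ in degree $1$, and zero elsewhere.
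\smallskip

The Selmer complex is
\begin{gather*}
S^n(V,U)=C^n(G_{F,S},V)\oplus\bigoplus_{v\in S}U_v^n\oplus\bigoplus_{v\in S}K_v^{n-1}(V),\\
d\bigl(x,(x_v^+),(a_v)\bigr)=\bigl(dx,(dx_v^+),(x_v^+-x-da_v)\bigr),
\end{gather*}
and $H^i(V,U)$ is its cohomology. Throughout,
\[
x^{\sel}=(x,(x_v^+),(a_v))\in S^1(V,U),\qquad y^{\sel}=(y,(y_v^+),(b_v))\in S^1(V^*(1),U^\perp)
\]
are cocycles. Thus $x_v^+=x+da_v$ and $y_v^+=y+db_v$.

\subsubsection{}
Let $z^{\sel}=(z,(z_v^+),(c_v))\in S^2(V,U)$ be a cocycle. By {\bf G2)} there is $n\in C^2(G_{F,S},A(1))$ with $dn=z\cup y$. The duality pairing is
\begin{equation}\label{eq:cup}
\langle z^{\sel},y^{\sel}\rangle=\sum_{v\in S}\inv_v\bigl(n+c_v\cup y_v^++z\cup b_v\bigr).
\end{equation}
Indeed, the cup product of \cite[\S6.3]{Ne06} and \cite[\S\S1.2, 3.1]{Be14}, with parameter $r=0$, is $(z\cup y,(c_v\cup y_v^++z\cup b_v))$. One subtracts $d(n,0)=(z\cup y,(-n))$ and applies the trace, which sends $(0,(k_v))$ to $\sum_v\inv_v(k_v)$.

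\begin{definition}
Let $\delta:H^1(V,U)\to H^2(V,U)$ be the connecting map of
\[
0\to S^\bullet(V,U)\xrightarrow{\ep}S^\bullet(\wt V,\wt U)\to S^\bullet(V,U)\to0 .
\]
The height attached to the local conditions is $h^{\sel}(x^{\sel},y^{\sel})=\langle\delta x^{\sel},y^{\sel}\rangle$.
\end{definition}

\subsection{Decomposition into local terms}
\subsubsection{}
Let $Y=V^*(1)\oplus Ae$ be the extension of $A$ by $V^*(1)$ in which $de=y$, and put $Z=Y^*(1)$. We have an exact sequence
\[
0\to A(1)\to Z\to V\to0 .
\]
The evaluation pairing $Z\otimes Y\to A(1)$ induces the given pairing of $V$ with $V^*(1)$, and it sends $u\otimes e$ to $u$ for $u\in A(1)$. Put
\[
e_v=e+b_v\in K_v^0(Y),\qquad\text{so that}\quad de_v=y_v^+ .
\]

\begin{mylemma}\label{lem:lift}
There are a cocycle $\wh x\in C^1(G_{F,S},Z)$ lifting $x$ and elements $\wh a_v\in K^0_v(Z)$ lifting $a_v$ such that the cocycle $\wh x_v^+=\wh x+d\wh a_v$ vanishes on $I_v$ for all $v\in\Sigma_p$. For $v\in S_p$ the lift $\wh a_v$ is arbitrary.
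\end{mylemma}
\begin{proof}
At each $v\in S$ the cocycle $x\cup y$ is cohomologous to $x_v^+\cup y_v^+$. By {\bf L2)} and {\bf G2)} it is a global coboundary. If $\wh x$ is any cochain lifting $x$, then $d\wh x$ has values in $A(1)$ and $d(\wh x\cup e)=d\wh x-x\cup y$. So $d\wh x$ is a coboundary of $A(1)$, and we may correct $\wh x$ to a cocycle. Choose any lifts $\wh a_v$.

Let $v\in\Sigma_p$. Then $e_v$ is fixed by $I_v$, so pairing with $e_v$ gives a decomposition
\begin{equation}\label{eq:inertia}
Z\simeq A(1)\oplus V\quad\text{of $I_v$-modules.}
\end{equation}
An unramified cocycle is given by its value at Frobenius, which is an arbitrary $I_v$-invariant. Hence $x_v^+$ lifts to an unramified cocycle of $Z$. This lift differs from $\wh x+d\wh a_v$ by a cocycle of $A(1)$. By {\bf G1)} we can remove all these differences by changing $\wh x$ by a cocycle of $A(1)$ and the $\wh a_v$, $v\in\Sigma_p$, by elements of $A(1)$.
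\end{proof}

\begin{myproposition}\label{prop:local}
Take any lifts as in Lemma~\ref{lem:lift}, and any elements $\wt x_v^+=x_v^++\ep x_v'\in\wt U_v^1$ lifting the $x_v^+$.

i) We have $h^{\sel}(x^{\sel},y^{\sel})=\sum_{v\in S_p}h_v$, where
\[
h_v=\inv_v\bigl(x'_v\cup y_v^+-\lambda\cup\wh x_v^+\cup e_v\bigr).
\]

ii) Suppose that $\wt x_v^+$ is the image of a cocycle of $K^1_v(\wt Z)$, and write the reduction of this cocycle modulo $\ep$ as $\wh x_v^++u_v$, with $u_v$ a cocycle of $K^1_v(A(1))$. Then $h_v=\ell_v(u_v)$.
\end{myproposition}
\begin{proof}
i) Apply the differential to $(x,(\wt x_v^+),(a_v))\in S^1(\wt V,\wt U)$. By \eqref{eq:d}, the class $\delta x^{\sel}$ is represented by a cocycle $(z,(z_v^+),(c_v))$ with
\[
z=-\lambda\cup x,\qquad c_v=x_v'+\lambda\cup a_v .
\]
Since $d(\wh x\cup e)=-x\cup y$, we may take $n=-\lambda\cup\wh x\cup e$ in \eqref{eq:cup}. Then
\[
n+c_v\cup y_v^++z\cup b_v=x_v'\cup y_v^+-\lambda\cup\bigl(\wh x\cup e_v-a_v\cup y_v^+\bigr).
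\]
The Leibniz rule gives
\begin{equation}\label{eq:leibniz}
d(\wh a_v\cup e_v)=d\wh a_v\cup e_v+a_v\cup y_v^+ ,
\end{equation}
so the last bracket equals $\wh x_v^+\cup e_v-d(\wh a_v\cup e_v)$. Thus $h^{\sel}(x^{\sel},y^{\sel})=\sum_{v\in S}h_v$. If $v\in\Sigma_p$, all five cochains appearing in $h_v$ are inflated from $G_{F_v}/I_v$, and $h_v=0$.

ii) Write the cocycle as $\wh x_v^++u_v+\ep\wh x_v'$. Then $\wh x_v'$ lifts $x_v'$, and $d\wh x_v'=\lambda\cup(\wh x_v^++u_v)$ by \eqref{eq:d}. As $u_v\cup e_v=u_v$, we get
\[
d(\wh x_v'\cup e_v)=\lambda\cup\wh x_v^+\cup e_v+\lambda\cup u_v-x_v'\cup y_v^+ .
\]
Applying $\inv_v$ gives the assertion.
\end{proof}

\section{$p$-adic height pairings II: local splittings and universal norms}\label{sec:norms}

\subsection{The pairing $h^{\spl}_{\bD}$}
\subsubsection{}
For $v\in S_p$ let $\bD_v\subset\Drig(V_v)$ be any submodule, and let $\bD_v^\perp\subset\Drig(V_v^*(1))$ be its annihilator. Take for $U_v$, $U_v^\perp$, $\wt U_v$ the Fontaine--Herr complexes of $\bD_v$, $\bD_v^\perp$, $\wt\bD_v$. Then {\bf L1)} holds, and the products in {\bf L2)} vanish identically by~\ref{sss:K}. We write $H^i(V,\bD)$ and $h^{\sel}_{\bD}$ for the resulting groups and pairing. For $\lambda=\log\chi$ this is the pairing of \cite[\S3.2]{Be14}.

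Let $\bD_{v,y}\subset\Drig(Z_v)$ be the inverse image of $\bD_v$, so that
\begin{equation}\label{eq:Dy}
0\to\CR(\chi)\to\bD_{v,y}\to\bD_v\to0
\end{equation}
is exact. By Lemma~\ref{lem:descent}, $e_v$ lies in $\Drig(Y_v)$. So each $m\in\bD_v$ has a unique lift $s_v(m)\in\bD_{v,y}$ orthogonal to $e_v$. The identity $de_v=y_v^+$ shows that $\Ph(e_v)$ and all $g(e_v)$ are congruent to $e_v$ modulo $\bD_v^\perp$, and $\bD_v^\perp$ is orthogonal to $\bD_{v,y}$. Therefore $s_v$ is a morphism of $(\Ph,\Gamma_{F_v})$-modules splitting \eqref{eq:Dy}, and
\begin{equation}\label{eq:orth}
s_v(x_v^+)\cup e_v=0 .
\end{equation}
Both $s_v(x_v^+)$ and $\wh x_v^+$ are cocycles lifting $x_v^+$, so their difference is a cocycle of $K^1_v(A(1))$.

\begin{definition}
With lifts as in Lemma~\ref{lem:lift}, put
\[
h^{\spl}_{\bD}(x^{\sel},y^{\sel})=\sum_{v\in S_p}\ell_v(u_v),\qquad u_v=s_v(x_v^+)-\wh x_v^+ .
\]
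\end{definition}

The cocycles $u_v$ do not depend on $\lambda$.

\begin{mytheorem}\label{thm:spl}
For all $A$, $V$, $\lambda$ and $\bD$ we have $h^{\sel}_{\bD}=h^{\spl}_{\bD}$. In particular, $h^{\spl}_{\bD}$ is independent of all choices and is $A$-bilinear.
\end{mytheorem}
\begin{proof}
Since $\Drig(\wt A)\subset\bB\oplus\ep\bB$, the module $\wt\bD_v$ lies in $\bB\bD_v\oplus\ep\bB\bD_v$. So the cochain $x_v'$ of Proposition~\ref{prop:local} has values in $\bB\bD_v$, and $x_v'\cup y_v^+=0$. By \eqref{eq:orth},
\begin{equation}\label{eq:u}
u_v=u_v\cup e_v=-\wh x_v^+\cup e_v .
\end{equation}
Hence $h_v=\inv_v(\lambda\cup u_v)=\ell_v(u_v)$.
\end{proof}

\subsubsection{}
Put
\begin{align*}
T_v&=H^0(\Drig(V_v)/\bD_v)=\Hom_{\Ph,\Gamma}(\bD_v^\perp,\CR(\chi)),\\
T_v'&=H^0(\Drig(V_v^*(1))/\bD_v^\perp)=\Hom_{\Ph,\Gamma}(\bD_v,\CR(\chi)).
\end{align*}
If $a\in\Drig(V_v)^\Delta$ lifts $\tau\in T_v$, then $\partial\tau=[da]\in H^1(\bD_v)$. Let $\iota(\tau)\in H^1(V,\bD)$ be the class of the cocycle $(0,da,a)$ supported at $v$. Define $\iota(\tau')\in H^1(V^*(1),\bD^\perp)$ for $\tau'\in T_v'$ in the same way.

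\begin{mycorollary}\label{cor:trivial}
For all $x^{\sel}$, $y^{\sel}$, $\tau\in T_v$ and $\tau'\in T_v'$,
\[
h^{\sel}_{\bD}(\iota(\tau),y^{\sel})=\ell_v(\tau(y_v^+)),\qquad
h^{\sel}_{\bD}(x^{\sel},\iota(\tau'))=-\ell_v(\tau'(x_v^+)).
\]
\end{mycorollary}
\begin{proof}
For the first formula take $\wh x=0$, and take the zero lifts at the places other than $v$. By \eqref{eq:u} and \eqref{eq:leibniz}, the cocycle $u_v=-d\wh a_v\cup e_v$ is cohomologous to $a\cup y_v^+=\tau(y_v^+)$.

For the second, $y=0$ and $Z=A(1)\oplus V$. Take $\wh x$ and all the $\wh a_v$ in the summand $V$, which is orthogonal to $e$. Then \eqref{eq:u} gives $u_v=-x_v^+\cup b_v=-\tau'(x_v^+)$, and gives zero at the other places.
\end{proof}

\subsection{Comparison with $h^{\norm}_{\bD}$}
\subsubsection{}\label{sss:tower}
Suppose that $\lambda$ cuts out a $\Zp$-extension $F_\infty/F$. After rescaling, this means that $\lambda$ identifies $\Gamma=\Gal(F_\infty/F)$ with $\Zp$. Let $\gamma\in\Gamma$ satisfy $\lambda(\gamma)=1$, and put $X=\gamma-1$. Let $B_n$ be the ring of functions on the disc $|X|\leqslant p^{-1/n}$, with $g\in G_{F,S}$ acting as multiplication by $(1+X)^{-\lambda(g)}$.

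For a $(\Ph,\Gamma_{F_v})$-module $\bD$ over $A$, let $\bD_n=\bD\,\wh\otimes\,\Drig(B_n)$. It has coefficients in $A\wh\otimes B_n$, and $\bD_n/X^2=\wt\bD$ with $X=\ep$. The module of \emph{universal norms} is
\[
\CN(\bD)=\mathrm{Im}\bigl(\varprojlim_nH^1(\bD_n)\to H^1(\bD)\bigr).
\]
In the cyclotomic case this is the image of the Iwasawa cohomology used in \cite{Be14}, by \cite[Theorem~4.4.8]{KPX}. Clearly $\CN$ is a subfunctor of $H^1$ contained in $\ker\beta$. In particular $\CN(\CR(\chi))\subset\ker\ell_v$.

\begin{definition}
Assume that $[x_v^+]\in\CN(\bD_v)$ for all $v\in S_p$. Choose cocycles $\nu_v\in C^1_{\Ph,\gamma}(\bD_{v,y})$ lifting $x_v^+$ with $[\nu_v]\in\CN(\bD_{v,y})$, and put
\[
h^{\norm}_{\bD}(x^{\sel},y^{\sel})=\sum_{v\in S_p}\ell_v(\nu_v-\wh x_v^+).
\]
\end{definition}

For $A=E$ and $\lambda=\log\chi$, under {\bf N1-2)}, this is the definition of \cite[\S5.1]{Be14}.

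\begin{mytheorem}\label{thm:norm}
The cocycles $\nu_v$ exist, and $h^{\norm}_{\bD}(x^{\sel},y^{\sel})=h^{\sel}_{\bD}(x^{\sel},y^{\sel})$ for every choice of them.
\end{mytheorem}
\begin{proof}
The splitting $s_v$ gives $\CN(\bD_{v,y})=\CN(\CR(\chi))\oplus s_v\CN(\bD_v)$. So $\nu_v=s_v(x_v^+)$ is one choice. Any other differs from it by a cocycle whose class is in $\CN(\CR(\chi))\subset\ker\ell_v$. Now apply Theorem~\ref{thm:spl}.
\end{proof}

\begin{mylemma}\label{lem:norms}
Let $A=E$. If $\beta:H^1(\bD)\to H^2(\bD)$ is surjective, then $\CN(\bD)=\ker\beta$. In particular $\CN(\bD)=H^1(\bD)$ if $H^0(\bD^*(\chi))=0$.
\end{mylemma}
\begin{proof}
The $E\otimes B_n$-module $H=H^2(\bD_n)$ is finite. Multiplication by $X$ on $\bD_n$ gives $H/XH=H^2(\bD)$ and an exact sequence
\[
0\to H^1(\bD_n)/X\to H^1(\bD)\to H[X]\to0 .
\]
The map $\beta$ is the composite $H^1(\bD)\to H[X]\to H/XH$. If it is surjective, Nakayama's lemma shows that $X$ kills the localization of $H$ at $(X)$. Then $H[X]\to H/XH$ is bijective, and $\ker\beta=H^1(\bD_n)/X$. Finally, the modules $H^1(\bD_n)$ form a coherent sheaf on the open unit disc. By Kiehl's theorem its global sections surject onto its fibre at $X=0$. The last assertion follows by duality.
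\end{proof}

\section{$p$-adic height pairings III: extended Selmer groups}\label{sec:extended}

\subsection{The pairing $h^{\Hodge}_w$}
\subsubsection{}\label{sss:nek}
From now on $A=E$ and, except in~\ref{sss:noS}, the representation $V$ satisfies {\bf S)}. We recall Nekov\'a\v r's construction in the form given in \cite[\S6.2]{Be14}. Let $x\in H^1_f(V)$, $y\in H^1_f(V^*(1))$ and $v\in S_p$. By {\bf H1)} and {\bf S)} there is a unique element
\[
e_v^\natural\in(\Be\otimes Y)^{G_{F_v}}=\Dc(Y_v)^{\Ph=1}
\]
lifting $1\in E$. Let $s_v^\natural:\Be\otimes V\to\Be\otimes Z$ be the section whose image is orthogonal to $e_v^\natural$. It is $G_{F_v}$-equivariant. We extend it $\Bd$-linearly, so that it also maps $\Dd(V_v)$ to $\Dd(Z_v)$. For a splitting $w_v$ put
\[
s_v^w(x)=\exp_Z\bigl(s_v^\natural(w_v(\log x_v))\bigr)\in H^1(F_v,Z).
\]
This class lifts $x_v$. Let $\wh x\in H^1(G_{F,S},Z)$ be a lift of $x$ that is unramified on $\Sigma_p$. Since $H^0(F_v,V)=0$, we may regard $H^1(F_v,E(1))$ as a subspace of $H^1(F_v,Z)$. By definition,
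\[
h^{\Hodge}_w(x,y)=\sum_{v\in S_p}\ell_v\bigl(s_v^w(x)-\wh x_v\bigr).
\]
By \eqref{eq:inertia}, two choices of $\wh x$ differ by a class of $E(1)$ that is unramified, hence trivial, on $\Sigma_p$. So the sum does not depend on $\wh x$, by {\bf G2)}.

In the next statement the submodules $\bD_v$ need not satisfy \eqref{eq:splitting}.

\begin{myproposition}\label{prop:hodge}
Suppose that, for each $v\in S_p$, the class $[y_v^+]$ is in the image of $\exp_{\bD_v^\perp}$, and $[x_v^+]=\exp_{\bD_v}(\omega_v)$ with $\omega_v\in\Dd(\bD_v)$. Then
\[
h^{\sel}_{\bD}(x^{\sel},y^{\sel})=h^{\Hodge}_w(x,y)
\]
for every $w$ such that $\omega_v$ is in the image of $w_v$ for all $v\in S_p$.
\end{myproposition}
\begin{proof}
By {\bf H4)}, $y_v^+=dm$ for some $m\in\bD_v^\perp[1/t]^\Delta$. Then $e_v-m\in\Drig(Y_v)[1/t]$ is fixed by $\Ph$ and $\Gamma_{F_v}$ and lifts $1$. By {\bf H3)} it equals $e_v^\natural$. Since $m$ is orthogonal to $\bD_{v,y}$, the map that $s_v$ induces on $\Dd(\bD_v)$ is the restriction of $s_v^\natural$. We have $\omega_v=w_v(\log x_v)$. By functoriality of the exponential, the image of $s_v([x_v^+])$ in $H^1(F_v,Z)$ is therefore $s_v^w(x)$. So $[u_v]=s_v^w(x)-\wh x_v$, and Theorem~\ref{thm:spl} applies.
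\end{proof}

\subsection{Splitting submodules}
\subsubsection{}
Assume now that the $\bD_v$ satisfy \eqref{eq:splitting}, and let $w$ be the corresponding family of splittings. The $\bD_v^\perp$ are then splitting submodules for $V^*(1)$.

By Lemma~\ref{lem:dR}, every extension of $\CR$ by $\bD_v$ is de Rham. So $H^1(\bD_v)$ maps into $H^1_g(F_v,V)=H^1_f(F_v,V)$. By \eqref{eq:splitting} and {\bf H1)}, the composite
\[
\Dd(\bD_v)\xrightarrow{\exp}H^1(\bD_v)\to H^1_f(F_v,V)
\]
is bijective. As $H^0(F_v,V)=0$, the map $\partial$ is injective, and
\begin{equation}\label{eq:H1D}
H^1(\bD_v)=\exp(\Dd(\bD_v))\oplus\partial T_v .
\end{equation}
We have $H^0(\bD_v)=0$, and $H^2(\bD_v)$ is dual to $T_v'$. So \eqref{eq:H1D} and the Euler characteristic formula give $\dim T_v=\dim T_v'$. For $x\in H^1_f(V)$ put $x_v^e=\exp_{\bD_v}(w_v(\log x_v))$, and define $y_v^e\in H^1(\bD_v^\perp)$ likewise.

The maps $H^0(U_v)\to H^0(F_v,V)$ are surjective for all $v\in S$. The long exact sequence of the Selmer complex therefore identifies $H^1(V,\bD)$ with the space of families $(x,(\xi_v)_{v\in S_p})$ in which $x\in H^1_f(V)$ and $\xi_v\in H^1(\bD_v)$ lifts $x_v$. Let $j(x)=(x,(x_v^e))$, and define $j(y)$ similarly. By \eqref{eq:H1D},
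\[
H^1(V,\bD)=j(H^1_f(V))\oplus\bigoplus_{v\in S_p}\iota(T_v),
\]
and the same holds for $V^*(1)$. These are the decompositions of Theorem~II.

\begin{mytheorem}\label{thm:gram}
For $\tau=(\tau_v)\in\bigoplus T_v$ and $\tau'=(\tau_v')\in\bigoplus T'_v$,
\begin{multline*}
h^{\sel}_{\bD}\bigl(j(x)+\iota(\tau),\,j(y)+\iota(\tau')\bigr)\\
=h^{\Hodge}_w(x,y)+\sum_{v\in S_p}\ell_v\bigl(\tau_v(y_v^e)-\tau_v'(x_v^e)-\tau_v'(\partial\tau_v)\bigr).
\end{multline*}
\end{mytheorem}
\begin{proof}
Proposition~\ref{prop:hodge} gives $h^{\sel}_{\bD}(j(x),j(y))=h^{\Hodge}_w(x,y)$. The first formula of Corollary~\ref{cor:trivial} computes $h^{\sel}_{\bD}(\iota(\tau),j(y))$. The second computes $h^{\sel}_{\bD}(j(x)+\iota(\tau),\iota(\tau'))$, because the component of $j(x)+\iota(\tau)$ at $v$ is $x_v^e+\partial\tau_v$.
\end{proof}

\begin{mytheorem}\label{thm:schur}
Suppose that $\lambda$ cuts out a $\Zp$-extension and that the pairings $Q_v(\tau,\tau')=\ell_v(\tau'(\partial\tau))$ are non-degenerate. For $x\in H^1_f(V)$ define $\tau_x=(\tau_{x,v})$ by $Q_v(\tau_{x,v},\tau')=\ell_v(\tau'(x_v^e))$ for all $\tau'\in T_v'$. Then $x^{\norm}=j(x)-\iota(\tau_x)$ is the only lift of $x$ to $H^1(V,\bD)$ whose components above $p$ are universal norms. The number $h^{\norm}_{\bD}(x,y):=h^{\norm}_{\bD}(x^{\norm},y^{\sel})$ does not depend on the lift $y^{\sel}$ of $y\in H^1_f(V^*(1))$, and
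\[
h^{\norm}_{\bD}(x,y)=h^{\Hodge}_w(x,y)-\sum_{v\in S_p}\ell_v\bigl(\tau_{x,v}(y_v^e)\bigr).
\]
\end{mytheorem}
\begin{proof}
Local duality identifies $H^2(\bD_v)$ with the dual of $T_v'$, a class $c$ giving the linear form $\tau'\mapsto\inv_v(\tau'(c))$. By functoriality of $\beta$, the class $\beta(\xi)$ gives the form $\tau'\mapsto-\ell_v(\tau'(\xi))$. The hypothesis thus says that $\beta$ maps $\partial T_v$ isomorphically onto $H^2(\bD_v)$. By Lemma~\ref{lem:norms}, $\CN(\bD_v)=\ker\beta$, and the only element of $x_v^e+\partial T_v$ in this space is $x_v^e-\partial\tau_{x,v}$. This proves the first assertion. The others follow from Theorem~\ref{thm:norm} and from Theorem~\ref{thm:gram} with $\tau=-\tau_x$, in which the two terms containing $\tau'$ cancel.
\end{proof}

\subsubsection{\bf Example}\label{sss:tate}
Let $V$ be the rational Tate module of an elliptic curve over $\Q$ with split multiplicative reduction at $p$, and let $\lambda=\log\chi$, so that $\ell_p=\pm\log_p$. Identify $V$ with $V^*(1)$ by the Weil pairing. Condition {\bf S)} holds, $\bD_p=\CR(\chi)$ is a splitting submodule, $T_p=T_p'=\Qp$, and $\partial(1)$ is the Kummer class of the Tate period $q$, up to sign. We have $\log_pq\neq0$ by \cite{BDGP}.

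Suppose that the curve has a rational point of infinite order. Some non-zero multiple of it has a Tate parameter $u\in\Zp^*$, and $u$ is not a root of unity. If $x$ is the Kummer class of this multiple, then $x_p^e$ is the class of $u$, and Theorem~\ref{thm:schur} gives
\[
h^{\norm}_{\bD}(x,x)-h^{\Hodge}_w(x,x)=\pm\frac{(\log_pu)^2}{\log_pq}\neq0 ,
\]
in accordance with \cite{We}. Conditions {\bf F1-2)} of \cite{Be14} hold here. The two pairings in this formula are the ones denoted $h^{\norm}_{V,D}$ and $h^{\spl}_{V,D}$ in \cite[\S7.2]{Be14}, so the equality in \cite[Theorem~IV~i)]{Be14} needs the correction term. Its proof uses the vanishing of the image of $s_p(\partial\tau)$ in $H^1(\Qp,Z)$. By the proof of Corollary~\ref{cor:trivial}, this image is $\tau(y_p^e)$.

\subsubsection{\bf Remark}\label{sss:noS}
Suppose that $V$ is de Rham above $p$ and that \eqref{eq:splitting} holds, but do not assume {\bf S)}. Then $h^{\Hodge}_w$ need not be defined, but $h^{\sel}_{\bD}$ can still be read from filtered $(\Ph,N,G_{F_v})$-modules. Let $M=Z\oplus Ef$ be the extension with $df=\wh x$, and let $v\in S_p$. Changing $\wh a_v$ by an element of $K^0_v(E(1))$, we may assume that $u_v$ lies in the Fontaine--Herr complex. Then $\wh x_v^+\in C^1_{\Ph,\gamma}(\bD_{v,y})$, and $f_v=f+\wh a_v$ lies in $\Drig(M_v)$ by Lemma~\ref{lem:descent}. Thus $\Drig(M_v)$ is an extension of $(\Drig(V_v)/\bD_v)\oplus\CR$ by $\bD_{v,y}\simeq\CR(\chi)\oplus\bD_v$, and $M_v$ is de Rham by Lemma~\ref{lem:dR}. The subquotient $(\bD_{v,y}\oplus\CR f_v)/s_v(\bD_v)$ is the extension of $\CR$ by $\CR(\chi)$ with class $-[u_v]$. By {\bf H3)}, the corresponding rank two subquotient of $\Dpst(M_v)$ determines the local term $\ell_v(u_v)$.

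\section{$p$-adic height pairings IV: deformations of the Bloch--Kato condition}\label{sec:deform}

\subsection{A lift of the exponential map}
\subsubsection{}
Fix $v\in S_p$, put $K=F_v$, and drop the index $v$. Since $H^0(K,V)=H^2(K,V)=0$, the sequence
\[
0\to H^1(K,V)\xrightarrow{\ep}H^1(K,\wt V)\to H^1(K,V)\to0
\]
is exact. A deformation of $H^1_f(K,V)$ is therefore the same as an $E$-subspace $\CL\subset H^1(K,\wt V)$ that maps onto $H^1_f(K,V)$ and meets $\ep H^1(K,V)$ in $\ep H^1_f(K,V)$. Put
\[
P=\{z\in H^1(K,\wt V)\mid z\bmod\ep\in H^1_f(K,V)\}\big/\ep H^1_f(K,V).
\]
Deformations correspond bijectively to $E$-linear sections of $P\to H^1_f(K,V)$.

\begin{mylemma}\label{lem:sing}
The natural map induces an isomorphism
\[
H^1(K,V)/H^1_f(K,V)\simeq H^1(K,\Bp\otimes V).
\]
\end{mylemma}
\begin{proof}
By {\bf H1-2)}, the kernel of $H^1(K,V)\to H^1(K,\Bp\otimes V)$ is $H^1_g(K,V)=H^1_f(K,V)$. The Euler characteristic formula gives $\dim H^1(K,V)=\dim\Dd(V)$. So both sides have the dimension of $\Fil^0\Dd(V)$.
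\end{proof}

\begin{myproposition}\label{prop:Exp}
i) For each $\omega\in\Dd(V)$ there is $\wt\eta=\eta+\ep\eta'\in\Bp\otimes\wt V$ such that $\omega+\eta\in\Be\otimes V$ and the cocycle $\wt d\wt\eta$ has values in $\wt V$. The class $\Exp(\omega)\in P$ of $\wt d\wt\eta$ depends only on $\omega$. Every element of $H^1(K,\wt V)$ above $\Exp(\omega)$ is obtained from some such $\wt\eta$.

ii) The map $\Exp$ is $E$-linear and fits into a commutative diagram with exact rows
\[
\xymatrix@C=16pt{
0\ar[r]&\Fil^0\Dd(V)\ar[r]\ar[d]^{\lambda\cup}&\Dd(V)\ar[r]\ar[d]^{\Exp}&t_V\ar[r]\ar[d]^{\exp_V}_{\simeq}&0\\
0\ar[r]&H^1(K,\Bp\otimes V)\ar[r]^-{\ep}&P\ar[r]&H^1_f(K,V)\ar[r]&0,}
\]
where the lower row uses Lemma~\ref{lem:sing}.

iii) If $\lambda$ has values in $\Qp$ and is ramified at $v$, then $\Exp$ is an isomorphism.
\end{myproposition}
\begin{proof}
i) Choose $\eta$ as in \eqref{eq:exp}, and lift the cocycle $x=d\eta$ of $V$ to a cocycle $x+\ep x'$ of $\wt V$. Then $dx'=\lambda\cup x$, so $x'+\lambda\cup\eta$ is a cocycle of $\Bp\otimes V$. By Lemma~\ref{lem:sing} we can change $x'$ by a cocycle of $V$ so that $x'+\lambda\cup\eta=d\eta'$ with $\eta'\in\Bp\otimes V$. Now \eqref{eq:d} gives $\wt d(\eta+\ep\eta')=x+\ep x'$.

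The element $\eta$ is unique modulo $V$, and changing $\wt\eta$ by an element of $\wt V$ does not change the class of $\wt d\wt\eta$. For fixed $\eta$, one can change $\eta'$ by exactly those $\eta''\in\Bp\otimes V$ for which $d\eta''$ has values in $V$. This adds $\ep[d\eta'']$ to the class. By Lemma~\ref{lem:sing} the classes $[d\eta'']$ run through $H^1_f(K,V)$.

ii) Linearity follows from i), and the right square commutes by \eqref{eq:exp}. If $\omega\in\Fil^0\Dd(V)$, we can take $\eta=-\omega$. Then $x=0$ and $x'=d\eta'+\lambda\cup\omega$, which gives the left square.

iii) By {\bf H2)} for the trivial representation, $\lambda=c\log\chi$ in $H^1(K,\Bp)$ for some $c\in K$. The $\Zp$-extension of $K$ cut out by $\lambda$ is totally ramified over a finite layer $K'$. By Tate's computation \cite[\S3]{Ta}, the class of $\lambda$ then spans the one-dimensional $K'$-space $H^1(K',\mathbf C_p)$. Hence $c\neq0$. The left vertical map is $\omega\mapsto\log\chi\cup c\,\omega$, and it is bijective by {\bf H2)}.
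\end{proof}

\begin{definition}
For a splitting $w$, let $\CL_w\subset H^1(K,\wt V)$ be the deformation given by the section $\Exp\circ w\circ\log$ of $P\to H^1_f(K,V)$.
\end{definition}

The next proposition says that Nekov\'a\v r's local lift is a first order universal norm. The notation is that of~\ref{sss:nek}.

\begin{myproposition}\label{prop:key}
Let $z\in\CL_w$ be a lift of the localization of $x$. Then $z$ is the image of a class in $H^1(K,\wt Z)$ whose reduction modulo $\ep$ is $s^w(x)$. Every lift of $z$ to $H^1(K,\wt Z)$ has its reduction in $s^w(x)+\ker\ell$.
\end{myproposition}
\begin{proof}
Let $\omega=w(\log x)$, and write $z=[\wt d\wt\eta]$ with $\wt\eta=\eta+\ep\eta'$ as in Proposition~\ref{prop:Exp}~i). Tensoring with $\wt E$ extends $s^\natural$ to an equivariant section $\Bd\otimes\wt V\to\Bd\otimes\wt Z$, which maps $\Be\otimes\wt V$ into $\Be\otimes\wt Z$. The element $s^\natural(\wt\eta)$ lifts $\wt\eta\in\Bp\otimes\wt V$, so it lies in
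\[
\Bp\otimes\wt Z+\Bd\otimes\wt E(1)=\Bp\otimes\wt Z+\Be\otimes\wt E(1).
\]
Write $s^\natural(\wt\eta)=\wt\zeta+\wt k$ with $\wt\zeta\in\Bp\otimes\wt Z$ and $\wt k\in\Be\otimes\wt E(1)$. In the identity
\[
\wt d\,\wt\zeta=s^\natural(\wt d\wt\eta)-\wt d\,\wt k
\]
the left side has values in $\Bp\otimes\wt Z$ and the right side has values in $\Be\otimes\wt Z$. So $\wt d\,\wt\zeta$ is a cocycle of $\wt Z$, and it lifts $\wt d\wt\eta$. Let $\zeta$ and $k$ be the reductions of $\wt\zeta$ and $\wt k$ modulo $\ep$. Then
\[
s^\natural(\omega)+\zeta=s^\natural(\omega+\eta)-k\in\Be\otimes Z .
\]
By \eqref{eq:exp}, $[d\zeta]=\exp_Z(s^\natural(\omega))=s^w(x)$, which is the first assertion. Two lifts of $z$ differ by the image of a class in $H^1(K,\wt E(1))$, so the second follows from \eqref{eq:kerl}.
\end{proof}

\subsection{Comparison with $h^{\sel}_{\CL}$}
\subsubsection{}
If $W$ is a representation of $G_{F_v}$ and $L\subset H^1(F_v,W)$ is a submodule, let $U(L)\subset C^\bullet(G_{F_v},W)$ be the subcomplex consisting of $W$ in degree $0$ and of the cocycles with class in $L$ in degree $1$. For a family $\CL=(\CL_v)_{v\in S_p}$ of deformations, take
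\[
U_v=U(H^1_f(F_v,V)),\qquad U_v^\perp=U(H^1_f(F_v,V^*(1))),\qquad\wt U_v=U(\CL_v).
\]
Condition {\bf L1)} follows from the definition of a deformation, and {\bf L2)} from {\bf H1)}. For all $v\in S$, the inclusion $U_v\subset K^\bullet_v(V)$ is bijective on $H^0$ and injective on $H^1$. Hence $H^1(V,U)=H^1_f(V)$, and likewise for $V^*(1)$. We obtain a pairing
\[
h^{\sel}_{\CL}\,:\,H^1_f(V)\times H^1_f(V^*(1))\to E .
\]

\begin{mytheorem}\label{thm:def}
For every $\lambda$ and every family of splittings $w$, we have $h^{\sel}_{\CL_w}=h^{\Hodge}_w$.
\end{mytheorem}
\begin{proof}
Represent the two classes by cocycles with $a_v=b_v=0$ for $v\in S_p$, and take $\wh a_v=0$ at these places. Let $v\in S_p$. Any lift $\wt x_v^+\in\wt U_v^1$ of $x_v^+$ is a cocycle with class in $\CL_{w_v}$. Proposition~\ref{prop:key} lifts this class to $H^1(F_v,\wt Z)$, and we can represent the lift by a cocycle mapping to $\wt x_v^+$. The reduction of this cocycle is $\wh x_v^++u_v$ with $[u_v]=s_v^w(x)-\wh x_v$. The theorem now follows from Proposition~\ref{prop:local}.
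\end{proof}

\subsection{Comparison with $h^{\norm}_{\bL}$}
\subsubsection{}
Suppose that $\lambda$ cuts out a $\Zp$-extension $F_\infty/F$ ramified at all $v\in S_p$, and keep the notation of~\ref{sss:tower}. Put $\Lambda=\CO_E[[\Gamma]][1/p]$ and $V_\Lambda=V\otimes_E\Lambda$, where $g$ acts by $g\otimes(1+X)^{-\lambda(g)}$. Thus $V_\Lambda/X^2=\wt V$. Cochains of $V_\Lambda$ are defined by choosing a stable lattice in $V$ and inverting $p$. The groups
\[
H^i_{\Iw}(F_v,V)=H^i(F_v,V_\Lambda)
\]
are the usual semi-local Iwasawa cohomology groups. They are finite over $\Lambda$, as are their global counterparts \cite[Chapters~4 and~8]{Ne06}.

Since $H^2(F_v,V)=0$, multiplication by $X$ on $H^2_{\Iw}(F_v,V)$ is surjective, hence bijective. So $H^1_{\Iw}(F_v,V)$ surjects onto $H^1(F_v,\wt V)$. Since $H^0(F_v,V)=0$, it has no $X$-torsion.

\begin{definition}
A $\Lambda$-submodule $\bL_v\subset H^1_{\Iw}(F_v,V)$ is a Bloch--Kato submodule if $\bL_v/X\bL_v$ maps isomorphically onto $H^1_f(F_v,V)$. Given a family $\bL=(\bL_v)_{v\in S_p}$ of these, and classes $x\in H^1_f(V)$ and $y\in H^1_f(V^*(1))$, choose $\nu_v\in H^1_{\Iw}(F_v,Z)$ whose image in $H^1_{\Iw}(F_v,V)$ lies in $\bL_v$ and reduces to $x_v$. Put
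\[
h^{\norm}_{\bL}(x,y)=\sum_{v\in S_p}\ell_v\bigl((\nu_v\bmod X)-\wh x_v\bigr).
\]
\end{definition}

Such classes $\nu_v$ exist. Indeed, take $z\in\bL_v$ above $x_v$, and let $p^n$ be the index of the decomposition group $\Gamma_v$ in $\Gamma$. The obstruction to lifting $z$ lies in $H^2_{\Iw}(F_v,E(1))$, which is isomorphic to $E[\Gamma/\Gamma_v]$ by local duality. Modulo $X$ the obstruction is $\pm x_v\cup y_v=0$. So it is killed by $\theta=p^{-n}(1+\gamma+\dots+\gamma^{p^n-1})$. Thus $\theta z$ lifts, and it reduces to $x_v$ because $\theta\equiv1\bmod X$.

\begin{mytheorem}\label{thm:main}
i) The map $w\mapsto\CL_w$ is a bijection from families of splittings to families of deformations.

ii) The image in $H^1(F_v,\wt V)$ of a Bloch--Kato submodule is a deformation, and every deformation arises in this way.

iii) If $\bL$ has image $\CL_w$, then $h^{\norm}_{\bL}$ is independent of all choices, and
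\[
h^{\norm}_{\bL}=h^{\sel}_{\CL_w}=h^{\Hodge}_w .
\]
\end{mytheorem}
\begin{proof}
i) By Proposition~\ref{prop:Exp}~iii), the two rows of the diagram in that proposition are isomorphic. So their sections correspond.

ii) The elements of $\bL_v$ with trivial reduction are those of $X\bL_v$, and $X\bL_v$ maps onto $\ep H^1_f(F_v,V)$. So the image of $\bL_v$ is a deformation. Conversely, let $\CL_v$ be a deformation. Lift a basis of $H^1_f(F_v,V)$ first to $\CL_v$ and then to $H^1_{\Iw}(F_v,V)$, and let $\bL_v$ be the $\Lambda$-span of the lifts. Then $\bL_v/X\bL_v$ is spanned by elements that map to a basis of $H^1_f(F_v,V)$. So $\bL_v$ is a Bloch--Kato submodule, and its image is $\CL_v$.

iii) The image of $\nu_v$ in $H^1(F_v,\wt Z)$ lifts an element of $\CL_{w_v}$ above $x_v$. By Proposition~\ref{prop:key}, $\nu_v\bmod X$ lies in $s_v^w(x)+\ker\ell_v$. Hence $h^{\norm}_{\bL}=h^{\Hodge}_w$. The other equality is Theorem~\ref{thm:def}.
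\end{proof}

\subsubsection{}
Let $S_\Lambda^\bullet$ be the Selmer complex of $V_\Lambda$, formed with continuous cochains, with the local conditions $U(\bL_v)$ for $v\in S_p$ and the unramified ones for $v\in\Sigma_p$. Its cohomology is finite over $\Lambda$. Put $\mathfrak X=H^2(S^\bullet_\Lambda)$ and $r=\dim_EH^1_f(V^*(1))$.

\begin{mycorollary}\label{cor:order}
Let $w$ be the family of splittings attached to $\bL$. Then $\dim_E\mathfrak X/X\mathfrak X=r$, and the following are equivalent.

a) The module $\mathfrak X$ is torsion, and its characteristic power series vanishes to order exactly $r$ at $X=0$.

b) No non-zero element of $H^1_f(V^*(1))$ is orthogonal to $H^1_f(V)$ under $h^{\Hodge}_w$.
\end{mycorollary}
\begin{proof}
We follow the usual argument (cf.\ \cite[\S11.7]{Ne06}). Put $S^\bullet=S^\bullet(V,U)$; we may form it with continuous cochains in place of the $K_v^\bullet$. The sequence
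\[
0\to U(\bL_v)\xrightarrow{X}U(\bL_v)\to U(H^1_f(F_v,V))\to0
\]
is exact. Indeed, if a cocycle $Xz$ has its class in $\bL_v$, then this class is in $X\bL_v$, and $[z]\in\bL_v$ because $H^1_{\Iw}(F_v,V)$ has no $X$-torsion. So we have an exact sequence
\[
0\to S_\Lambda^\bullet\xrightarrow{X}S^\bullet_\Lambda\to S^\bullet\to0,
\]
and it maps to the sequence defining $\delta$.

The local conditions for $V$ and $V^*(1)$ are exact annihilators of each other. Poitou--Tate duality, in the form of \cite[Theorem~6.3.4]{Ne06}, then says that the cup product identifies $H^i(S^\bullet)$ with the dual of $H^{3-i}(V^*(1),U^\perp)$. In particular $H^3(S^\bullet)=0$. So $X$ is surjective, hence injective, on $H^3(S^\bullet_\Lambda)$, and
\[
\mathfrak X/X\mathfrak X=H^2(S^\bullet)\simeq H^1_f(V^*(1))^* .
\]
The map $\delta$ is the composite of the surjection $H^1(S^\bullet)\to\mathfrak X[X]$ and the natural map $\mathfrak X[X]\to\mathfrak X/X\mathfrak X$. By Theorem~\ref{thm:def}, condition b) says that $\delta$ is surjective. By Nakayama's lemma this happens exactly when $X$ kills the localization $\mathfrak X_{(X)}$, that is, when this localization has length $r$. This is condition a).
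\end{proof}

\subsubsection{\bf Remarks}\label{sss:sharp}
1) Let $H^1_{\Iw}(F_v,V)\to\Lambda^d$ be a $\Lambda$-linear map whose reduction modulo $X$ is surjective with kernel $H^1_f(F_v,V)$. After localization at $(X)$ it is a split surjection, so its kernel is a Bloch--Kato submodule. Thus Theorem~\ref{thm:main} applies to local conditions defined by Coleman maps of this kind, such as the signed conditions of \cite{Ko03} over the cyclotomic $\Zp$-extension of $\Q$.

2) If $\lambda$ is unramified at $v$, its class in $H^1(F_v,\Bp\otimes E)$ is zero. By Proposition~\ref{prop:Exp}~ii), $\CL_{w_v}$ is then independent of $w_v$. So the ramification hypothesis is needed in Theorem~\ref{thm:main}~i) as soon as there is more than one splitting.

3) Let $F=\Q$, $\lambda=\log\chi$ and $V=\Qp(1)$, which does not satisfy {\bf S)}. There is exactly one splitting. But $\ell_p$ does not vanish on $H^1_f(\Qp,\Qp(1))$, so by \eqref{eq:kerl} this space has no deformation.

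\end{document}
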